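\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\g}{\mathfrak g}
\newcommand{\LL}{\mathcal{L}ie_2}
\newcommand{\PP}{\mathcal{P}_2}
\DeclareMathOperator{\ch}{ch}

\title[Character formulas for two compatible brackets]
{An elementary proof of the character formulas for two compatible
brackets and for the bihamiltonian operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dotsenko and Khoroshkin found product formulas for the
$SL_2\times S_n$-characters of the operad of two compatible Lie brackets
and of the bihamiltonian operad. We give a short self-contained proof.
The exact sequence behind the formulas is obtained directly from the
defining relations, by an induction that needs no basis, monomial order
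or partition poset. Both formulas then follow from one binomial series.
No theorem about operads is used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The theorem}
We work over a field of characteristic zero. Two Lie brackets
$[\,,]_1$ and $[\,,]_2$ on a vector space are \emph{compatible} if all
their linear combinations are Lie brackets. Equivalently, in addition to
the two Jacobi identities, the cyclic sum of
$[[u,v]_2,w]_1+[[u,v]_1,w]_2$ vanishes. A \emph{bihamiltonian algebra}
is a commutative associative algebra with two compatible Lie brackets,
each of which satisfies the Leibniz rule.

Let $\LL(n)$ and $\PP(n)$ be the multilinear parts of the free algebras
of these two types on $n$ generators. The group $S_n$ permutes the
generators, and $SL_2$ acts on the plane spanned by the brackets. The
\emph{weight} of a monomial is its number of first brackets minus its
number of second brackets, so $\operatorname{diag}(q,q^{-1})$ acts in
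weight $w$ by $q^w$. For a weight-graded $S_n$-module $F$ we write
\[
 \chi_F(\sigma)=\sum_w q^w\operatorname{tr}(\sigma\mid F_w).
\]

Let $\mu$ be the M\"obius function, and put
\begin{gather*}
 \delta_s=q^s-q^{-s},\qquad
 a_s(q)=\frac{\mu(s)\,\delta_s}{s\,\delta_1},\qquad
 b_s(z,q)=\sum_{r\mid s}\frac{z^r}{r}\,a_{s/r}(q^r),\\
 c_s(q)=b_s(q,q),\qquad d_s(q)=b_s(1,q),\\
 A_0=1,\qquad
 A_n(b;x,y)=b\prod_{j=1}^{n-1}\bigl(b+(n-j)x+jy\bigr)\quad(n\ge1).
\end{gather*}
For a permutation $\sigma\in S_n$ with $n_s$ cycles of length $s$, put
\[
 \gamma_s=\sum_{r\mid s,\ r<s} n_r\,c_{s/r}(q^r).
\]

\begin{theorem}[Dotsenko--Khoroshkin \cite{DK}]\label{main}
Let $n\ge1$ and $\sigma\in S_n$. Then
\begin{equation}\label{P}
 \chi_{\PP(n)}(\sigma)
 =\prod_{s\ge1}s^{n_s}A_{n_s}\bigl(d_s(q)+\gamma_s;\,q^s,q^{-s}\bigr).
\end{equation}
If $k$ is the length of the shortest cycle of $\sigma$, then
\begin{equation}\label{L}
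 \chi_{\LL(n)}(\sigma)
 =k^{n_k}a_k(q)\prod_{j=1}^{n_k-1}\bigl((n_k-j)q^k+jq^{-k}\bigr)
  \prod_{s>k}s^{n_s}A_{n_s}(\gamma_s;\,q^s,q^{-s}),
\end{equation}
and this vanishes unless $k$ divides every cycle length of $\sigma$.
\end{theorem}

Taking $\sigma=1$ and $q=1$ gives $\dim\LL(n)=n^{n-1}$ and
$\dim\PP(n)=(n+1)^{n-1}$. Theorem~\ref{main} is the whole Main Theorem
of \cite{DK}. The appendix matches the notation and records three
misprints in the statement in the arXiv text.

\subsection{Previous proofs}
The proof in \cite{DK} first shows that the operad $\LL$ is Koszul. The
theory of Ginzburg and Kapranov \cite{GK} then gives a functional
equation for its character. Markl's theory of distributive laws \cite{M}
relates $\PP$ to $\LL$. Finally, each of the two formulas is extracted
by a computation of multidimensional residues.

The main difficulty is Koszulness. The arXiv text of \cite{DK} applies
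Vallette's criterion \cite{V} to posets of weighted partitions. It also
mentions a proof by Khoroshkin using distributive lattices. The posets
are not totally semimodular, as that text asserts, and the poset proof
was completed by Strohmayer \cite{S}. Gonz\'alez D'Le\'on and Wachs
\cite{GW} found an EL-labelling of these posets. Gonz\'alez D'Le\'on
\cite{G} used shellability and Whitney homology to obtain the functional
equation for any number of brackets. Liu \cite{Liu} obtained the
dimensions from explicit bases.

The shortest earlier proof of Koszulness that I know exhibits a
quadratic Gr\"obner basis for the dual operad \cite{DK2,D}. That
verification is brief, but it rests on shuffle operads, admissible
orderings of tree monomials, and Hoffbeck's theorem that operads with
such a basis are Koszul \cite{H}. It replaces only the first step of the
proof in \cite{DK}.

\subsection{What is new}
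The contribution of this paper is the proof, which is simpler in two
places.

\begin{enumerate}
\item We prove directly the exactness that Koszulness was used to supply
(Section~\ref{exact}). The Koszul complex is the diagonal of an array
$C_{\ell,m}$, and we prove exactness at all positions with $\ell,m\ge2$.
This stronger statement admits an easy induction. At $(2,2)$ it is the
definition of the free algebra. Marking one generator increases $\ell$,
and a short diagram chase increases $m$.
\item We solve the functional equation one variable at a time, using a
single binomial series (Section~\ref{solve}). This replaces both residue
computations. It yields one product formula, \eqref{graded}, which
refines \eqref{P} by the number of commutative factors and contains
\eqref{L} as its linear term.
\end{enumerate}

Apart from linear algebra and formal power series, we use two textbook
consequences of the Jacobi identity. The Chevalley--Eilenberg
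differential of a Lie algebra has square zero, and a Lie bracket extends
by the Leibniz rule to a Poisson bracket on the symmetric algebra. We
need neither the Poincar\'e--Birkhoff--Witt theorem nor any fact about
free Lie algebras.

Several ingredients are known, although all are proved below. Equation
\eqref{FE}, the series $h$ and the inversion \eqref{inv} come from
\cite{DK}. The differential on tuples is the homological form of the one
in \cite{LSB}. Marking one input is a standard device, applied to Koszul
operads in \cite{K}. Statement \eqref{H2} expresses the freeness of the
algebra for one bracket, which is proved in \cite{D} by Gr\"obner bases.
Lemma~\ref{lambert} is a form of Lambert's generalized binomial series
\cite[\S5.4]{GKP}, and its proof follows the finite operator calculus of
\cite{RKO}.

\section{An exact sequence}\label{exact}

Let $\g=\g(V)$ be the free algebra with two compatible brackets on a
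finite-dimensional space $V$. It is graded by weight and by
\emph{degree}, the number of letters in a monomial. For $\nu=1,2$ let
$\partial_\nu\colon\Lambda^\ell\g\to\Lambda^{\ell-1}\g$ be the
Chevalley--Eilenberg differential of the bracket $[\,,]_\nu$:
\[
 \partial_\nu(u_1\wedge\dots\wedge u_\ell)
 =\sum_{i<j}(-1)^{i+j-1}[u_i,u_j]_\nu\wedge u_1\wedge\cdots
   \widehat{u_i}\cdots\widehat{u_j}\cdots\wedge u_\ell .
\]
Both brackets and their sum are Lie brackets, so
\[
 \partial_1^2=\partial_2^2=\partial_1\partial_2+\partial_2\partial_1=0.
\]
Let $C_{\ell,m}=(\Lambda^\ell\g)^{\oplus m}$, and define
$D\colon C_{\ell,m}\to C_{\ell-1,m-1}$ by
\[
 D(w_1,\dots,w_m)
 =(\partial_1w_1+\partial_2w_2,\ \partial_1w_2+\partial_2w_3,\ \dots,\
   \partial_1w_{m-1}+\partial_2w_m).
\]
Then $D^2=0$. Write $H_{\ell,m}$ for the homology at $C_{\ell,m}$.

\begin{proposition}\label{vanish}
We have $H_{1,1}=V$, and $H_{\ell,m}=0$ for all $\ell,m\ge2$.
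\end{proposition}

\begin{proof}
\emph{Step 1: $H_{1,1}=V$ and $H_{2,2}=0$.}
The map $D\colon C_{2,2}\to C_{1,1}=\g$ is
\[
 (u\wedge v,\ u'\wedge v')\longmapsto[u,v]_1+[u',v']_2 .
\]
Its image is the part of $\g$ of degree at least $2$, so $H_{1,1}=V$.

Write $\g=M/R$, where $M$ is the free algebra on $V$ with two
skew-symmetric operations and no other relations. A monomial of $M$ of
degree at least $2$ has a unique outermost bracket. So the same formula
identifies $(\Lambda^2M)^{\oplus2}$ with $M_{\ge2}$. The ideal $R$ is
spanned by $[R,M]_1+[R,M]_2$ and by the values of the three defining
identities on triples of elements of $M$. Dividing
$(\Lambda^2M)^{\oplus2}$ by $[R,M]_1+[R,M]_2$ gives
$(\Lambda^2\g)^{\oplus2}=C_{2,2}$. Hence the kernel of $C_{2,2}\to\g$ is
spanned by the values of the three identities, which are
\[
 (\partial_1u,\,0),\qquad(\partial_2u,\,\partial_1u),\qquad
 (0,\,\partial_2u)\qquad(u\in\Lambda^3\g).
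\]
These are $D(u,0,0)$, $D(0,u,0)$ and $D(0,0,u)$.

\medskip\noindent
\emph{Step 2: let $\ell,m\ge2$. If $H_{\ell,m}=0$ for all $V$, then
$H_{\ell+1,m}=0$ for all $V$.}
For a finite set $I$ of generators, let $\g[I]$ and $C_{\ell,m}[I]$
denote the parts in which each element of $I$ occurs exactly once and no
other generator occurs. These parts are direct summands and are
preserved by $D$. The defining identities are multilinear, so the degree
$n$ part of the array for any $V$ is
$(C[\{1,\dots,n\}]\otimes V^{\otimes n})_{S_n}$. Taking coinvariants is
exact in characteristic zero. It therefore suffices to show that every
cycle in $C_{\ell+1,m}[I]$ is a boundary.

Mark a generator $i\in I$. In a multilinear wedge of monomials exactly
one factor contains $i$. Moving it to the last place gives
\[
 C_{\ell+1,m}[I]=\bigoplus_{J\subseteq I,\ i\in J}
   C_{\ell,m}[I\setminus J]\otimes\g[J],
\]
and likewise for the two neighbouring terms of the complex. A term of
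$\partial_\nu$ either brackets two unmarked factors, or brackets an
unmarked factor with the marked one and so enlarges $J$. Thus
\[
 D(w\otimes u)=Dw\otimes u+(\text{terms with larger }J).
\]
Take a nonzero cycle, and consider its nonzero components with $|J|$
minimal. They are killed by $D\otimes1$. Since $H_{\ell,m}=0$, they lie
in the image of $D\otimes1$. So we can remove them by subtracting a
boundary, at the cost of changing only components with larger $|J|$.
After at most $|I|$ such steps the cycle is zero.

\medskip\noindent
\emph{Step 3: $H_{2,m}=0$ for all $m\ge2$.}
We first show that
\begin{equation}\label{H2}
 w\in\Lambda^2\g,\quad\partial_1w=0
 \quad\Longrightarrow\quad w\in\partial_1\Lambda^3\g .
\end{equation}
By Step 1, $(w,0)=D(u_1,u_2,u_3)$. This says that
$w=\partial_1u_1+\partial_2u_2$ and that $(u_2,u_3)$ is a cycle in
$C_{3,2}$. Steps 1 and 2 give $H_{3,2}=0$, so
$u_2=\partial_1v_1+\partial_2v_2$ for some $v_1,v_2$. Hence
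$w=\partial_1(u_1-\partial_2v_1)$, which proves \eqref{H2}.

Now use induction on $m$, starting from Step 1. Let $m\ge3$ and let
$(w_1,\dots,w_m)\in C_{2,m}$ be a cycle. Then $(w_2,\dots,w_m)$ is a
cycle in $C_{2,m-1}$, so it equals $D(u_2,\dots,u_{m+1})$ for some
$u_j\in\Lambda^3\g$. In particular $w_2=\partial_1u_2+\partial_2u_3$,
and therefore
\[
 \partial_1(w_1-\partial_2u_2)=\partial_1w_1+\partial_2\partial_1u_2
 =\partial_1w_1+\partial_2w_2=0 .
\]
By \eqref{H2}, $w_1-\partial_2u_2=\partial_1u_1$ for some $u_1$. Then
$(w_1,\dots,w_m)=D(u_1,\dots,u_{m+1})$.

\medskip
The proposition follows from Step 3 by repeated use of Step 2.
\end{proof}

Taking $\ell=m$, we obtain the exact sequence
\begin{equation}\label{seq}
 \cdots\longrightarrow(\Lambda^3\g)^{\oplus3}
 \longrightarrow(\Lambda^2\g)^{\oplus2}
 \longrightarrow\g\longrightarrow V\longrightarrow0 .
\end{equation}

\section{The functional equation}

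The free bihamiltonian algebra on $V$ is $\bigoplus_{\ell\ge1}S^\ell\g$.
Indeed, extension by the Leibniz rule is linear in the bracket, so the
two brackets of $\g$ extend to compatible Poisson brackets. A linear map
from $V$ to a bihamiltonian algebra extends uniquely to a
bracket-preserving map on $\g$. This extends uniquely to a
multiplicative map on $\bigoplus_{\ell\ge1}S^\ell\g$, which preserves
the brackets by the Leibniz rule. Thus, if $\PP^\ell(n)$ denotes the
multilinear part of $S^\ell\g$ on $n$ generators, then
\[
 \PP(n)=\bigoplus_{\ell\ge1}\PP^\ell(n),\qquad \LL(n)=\PP^1(n).
\]

Let $V$ have basis $e_1,\dots,e_N$. Assign to a monomial of weight $w$,
in which $e_i$ occurs $\alpha_i$ times, the character
$q^wt_1^{\alpha_1}\cdots t_N^{\alpha_N}$. Write $\ch$ for the sum of the
characters over a homogeneous basis, and let $p_s=\sum_it_i^s$.

The degree $n$ part of $S^\ell\g$ is
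$(\PP^\ell(n)\otimes V^{\otimes n})_{S_n}$. The graded trace of $\sigma$
on $V^{\otimes n}$ is $\prod_sp_s^{n_s}$, and the conjugacy class of
$\sigma$ has $n!/\prod_ss^{n_s}n_s!$ elements. Averaging over $S_n$
gives the usual formula
\begin{equation}\label{frob}
 \ch S^\ell\g=\sum_{(n_1,n_2,\dots)}\chi_{\PP^\ell(n)}(\sigma)
   \prod_s\frac{p_s^{n_s}}{s^{n_s}n_s!}\qquad(\ell\ge1),
\end{equation}
where the sum runs over all cycle types with $n=\sum_s sn_s\ge1$. Since
$N$ is arbitrary and $p_1,\dots,p_N$ are algebraically independent, we
may regard the $p_s$ as independent variables of degree $s$. All series
below are formal power series in these variables.

Let $\psi_r$ be the substitution $q\mapsto q^r$, $p_s\mapsto p_{rs}$.
Put
\[
 L=\ch\g,\qquad Z(z)=\sum_{r\ge1}\frac{z^r}{r}\,\psi_rL .
\]
If $\omega$ runs over the characters of a homogeneous basis of $\g$,
then $\psi_rL=\sum\omega^r$, so $e^{Z(z)}=\prod(1-z\omega)^{-1}$. Hence
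\begin{equation}\label{symext}
 \sum_{\ell\ge0}z^\ell\ch S^\ell\g=e^{Z(z)},\qquad
 \sum_{\ell\ge0}(-z)^\ell\ch\Lambda^\ell\g=e^{-Z(z)} .
\end{equation}

The map $\partial_1$ raises weight by $1$, and $\partial_2$ lowers it by
$1$. So the maps in \eqref{seq} preserve weight if we shift the weight
of the $j$th summand of $(\Lambda^\ell\g)^{\oplus\ell}$ by $\ell+1-2j$.
That term then has character $(\delta_\ell/\delta_1)\ch\Lambda^\ell\g$.
The sequence is exact and is finite in each degree, so
\[
 \sum_{\ell\ge1}(-1)^{\ell-1}(q^\ell-q^{-\ell})\ch\Lambda^\ell\g
 =\delta_1p_1.
\]
By \eqref{symext}, this is
\begin{equation}\label{FE}
 e^{-Z(q^{-1})}-e^{-Z(q)}=\delta_1\,p_1 .
\end{equation}

\section{Solving the equation}\label{solve}

\begin{lemma}\label{lambert}
Let $x\ne y$ be elements of a field of characteristic zero, and let $b$
and $t$ be variables. Then
\[
 e^{bt}=\sum_{n\ge0}A_n(b;x,y)\frac{u^n}{n!},
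 \qquad\text{where}\quad u=\frac{e^{-yt}-e^{-xt}}{x-y}.
\]
\end{lemma}

\begin{proof}
Since $u=t+O(t^2)$, we can write $e^{bt}=\sum_n B_n(b)u^n/n!$ with
unique polynomials $B_n$, and $B_0=1$. Setting $b=0$, and using
$e^{(b-y)t}-e^{(b-x)t}=(x-y)ue^{bt}$, we find for $n\ge1$ that
\[
 B_n(0)=0,\qquad B_n(b-y)-B_n(b-x)=n(x-y)B_{n-1}(b).
\]
These conditions determine the $B_n$, because a periodic polynomial is
constant. The $A_n$ satisfy them. This is clear for $n=1$. For $n\ge2$
write $A_{n-1}(b)=b\,\Pi$. Then
\begin{align*}
 A_n(b-y)-A_n(b-x)
 &=\bigl[(b-y)(b+(n-1)x)-(b-x)(b+(n-1)y)\bigr]\Pi\\
 &=n(x-y)\,b\,\Pi.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{refined}
For $n\ge1$ and $\sigma\in S_n$,
\begin{equation}\label{graded}
 \sum_{\ell\ge1}z^\ell\chi_{\PP^\ell(n)}(\sigma)
 =\prod_{s\ge1}s^{n_s}
   A_{n_s}\bigl(b_s(z,q)+\gamma_s;\,q^s,q^{-s}\bigr).
\end{equation}
\end{theorem}

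\begin{proof}
We work with coefficients in $\mathbb Q(q)[z]$. Put
\[
 h=\frac{Z(q)-Z(q^{-1})}{\delta_1}
  =\sum_{r\ge1}\frac{\delta_r}{r\delta_1}\,\psi_rL,
 \qquad h_s=\psi_sh .
\]
The series $h_s$ has no constant term and involves only
$p_s,p_{2s},\dots$. Since $\sum_{s\mid m}\mu(s)=0$ for $m>1$,
\begin{equation}\label{inv}
 \sum_{s\ge1}a_s(q)h_s
 =\sum_{r,s\ge1}\mu(s)\frac{\delta_{rs}}{rs\,\delta_1}\,\psi_{rs}L=L .
\end{equation}
Substituting this in the definition of $Z$ gives
\[
 Z(z)=\sum_{s\ge1}b_s(z,q)\,h_s .
\]
In particular $Z(q)=qh+T$ with $T=\sum_{j\ge2}c_j(q)h_j$, and so
$Z(q^{-1})=Z(q)-\delta_1h=q^{-1}h+T$. Multiply \eqref{FE} by
$e^T/\delta_1$ and apply $\psi_s$. We get
\[
 \frac{e^{-q^{-s}h_s}-e^{-q^sh_s}}{q^s-q^{-s}}
 =p_s\exp\Bigl(\sum_{j\ge2}c_j(q^s)h_{sj}\Bigr).
\]
Lemma~\ref{lambert} with $t=h_s$ now gives, for any
$b\in\mathbb Q(q)[z]$,
\begin{equation}\label{step}
 e^{bh_s}=\sum_{m\ge0}A_m(b;q^s,q^{-s})\,\frac{p_s^m}{m!}\,
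   \exp\Bigl(m\sum_{j\ge2}c_j(q^s)h_{sj}\Bigr).
\end{equation}
The exponentials on the right do not involve $p_s$. So \eqref{step} is
the expansion of $e^{bh_s}$ in powers of $p_s$.

We extract from $e^{Z(z)}$ the coefficient of $p_1^{n_1}$, then that of
$p_2^{n_2}$, and so on. Put
\[
 E_s=\exp\sum_{i\ge s}\Bigl(b_i(z,q)
    +\sum_{r\mid i,\ r<s}n_r\,c_{i/r}(q^r)\Bigr)h_i ,
\]
so that $E_1=e^{Z(z)}$. Only the term $i=s$ of the exponent involves
$p_s$, and this term is $(b_s(z,q)+\gamma_s)h_s$. By \eqref{step}, the
coefficient of $p_s^{n_s}$ in $E_s$ is therefore
\[
 \frac{A_{n_s}\bigl(b_s(z,q)+\gamma_s;\,q^s,q^{-s}\bigr)}{n_s!}\;E_{s+1}.
\]
Since $E_{n+1}$ has constant term $1$, the coefficient of
$\prod_sp_s^{n_s}$ in $e^{Z(z)}$ is the product of these fractions for
$s=1,\dots,n$. By \eqref{frob} and \eqref{symext}, multiplying this
coefficient by $\prod_ss^{n_s}n_s!$ gives the left side of
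\eqref{graded}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Setting $z=1$ in \eqref{graded} gives \eqref{P}.

The value $\chi_{\LL(n)}(\sigma)$ is the coefficient of $z$ in
\eqref{graded}. We have $b_s(z,q)=a_s(q)z+O(z^2)$. The factors with
$s<k$ equal $1$. Since $\gamma_k=0$, the factor with $s=k$ is
\[
 z\,k^{n_k}a_k(q)\prod_{j=1}^{n_k-1}\bigl((n_k-j)q^k+jq^{-k}\bigr)
 +O(z^2).
\]
So we may set $z=0$ in the factors with $s>k$, which gives \eqref{L}.

Finally, suppose that some cycle length is not divisible by $k$, and let
$s$ be the least such length. Then $s>k$. All shorter cycle lengths are
multiples of $k$, so none of them divides $s$. Hence $\gamma_s=0$, and
the factor $A_{n_s}(0;q^s,q^{-s})$ in \eqref{L} vanishes.
\end{proof}

\section*{Appendix: comparison with the original statement}

Put $\Gamma_s=\sum_{r\mid s}n_rc_{s/r}(q^r)=\gamma_s+n_sq^s$. Then
$\gamma_s+(n_s-m)q^s+mq^{-s}=\Gamma_s-m\delta_s$. So the factor indexed
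by $s$ in \eqref{P} is
\[
 \prod_{m=1}^{n_s}\bigl(s\Gamma_s-sm\delta_s+sd_s(q)\bigr)\cdot
 \frac{\gamma_s+d_s(q)}{\gamma_s+n_sq^{-s}+d_s(q)},
\]
where the fraction is read as $1$ if $n_s=0$. For $s>k$ with $n_s>0$,
the factor indexed by $s$ in \eqref{L} is
\[
 s\gamma_s\prod_{m=1}^{n_s-1}\bigl(s\Gamma_s-sm\delta_s\bigr).
\]
These are the factors in the Main Theorem of \cite{DK}. The statement in
the arXiv text of May 2006 has three misprints, which are corrected in
Theorem~\ref{main}.

\begin{itemize}
\item In the formula for $\PP(n)$, the product of fractions is printed
over $s\ge2$ instead of $s\ge1$. Read literally, it gives $1+q^{-1}$ for
the one-dimensional space $\PP(1)$.
\item In the formula for $\LL(n)$, the factor $k^{n_k}$ is omitted, and
the last product is printed over $s\ge2$ instead of $s>k$. Neither
matters when $k=1$. For the transposition in $S_2$ the printed formula
gives $0$, whereas skew-symmetry gives $-(q+q^{-1})=2a_2(q)$, as in
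\eqref{L}.
\end{itemize}

The corrected formulas are the ones that the computations in \cite{DK}
produce.

\end{document}
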